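\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}

\begin{document}
\title[Stability for critical points of the HLS inequality]{A Short Proof of the Stability for Critical Points of the Hardy--Littlewood--Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Tang recently proved that, near the energy of one bubble, the error in the Hardy--Littlewood--Sobolev (HLS) integral equation controls linearly the $L^{\frac{2n}{n+2s}}$ distance to the bubbles. Their proof combines a profile decomposition with a comparison of nearest bubbles in two different norms.

We give a short proof which needs neither tool. After the center of mass is fixed on the sphere, compactness follows from one elementary inequality for the interaction of a set with its complement. The local estimate follows from the Fredholm alternative. The proof covers all $0<s<n/2$, sign-changing functions and every compact interval of positive energies below that of two bubbles. It also improves the explicit constant for Palais--Smale sequences.
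\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Throughout the paper, functions are real valued, $0<s<n/2$ and
$$p=\frac{2n}{n+2s},\qquad q=\frac{2n}{n-2s}.$$
Thus $1<p<2<q$ and $(p-1)(q-1)=1$. The sharp HLS inequality of Lieb \cite{Lieb} can be written as
\begin{equation}\label{hls}
\|(-\Delta)^{-s}f\|_{L^q(\R^n)}\le \mathcal S_{s,n}^{-1}\|f\|_{L^p(\R^n)},\qquad
\mathcal S_{s,n}=\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}|\Sn|^{\frac{2s}{n}}.
\end{equation}
Its normalized critical points are the solutions of
\begin{equation}\label{el}
|f|^{p-2}f=(-\Delta)^{-s}f.
\end{equation}
By the work of Chen, Li and Ou \cite{CLO} and Li \cite{Li}, the positive solutions in $L^p(\R^n)$ are exactly the bubbles
$$U_H(z,\lambda)(x)=\left(\frac{\Gamma(\frac n2+s)}{\Gamma(\frac n2-s)}\right)^{\frac{n+2s}{4s}}\left(\frac{2\lambda}{1+\lambda^2|x-z|^2}\right)^{\frac{n+2s}{2}},\qquad z\in\R^n,\ \lambda>0.$$
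They all have the energy $\int_{\R^n}U_H^p\,dx=E:=\mathcal S_{s,n}^{n/2s}$. We write $\mathcal M_{HLS}$ for the set of the functions $\pm U_H(z,\lambda)$, and $d(f,\mathcal M_{HLS})$ for the $L^p(\R^n)$ distance from $f$ to this set.\footnote{The Euclidean formula in \cite{CLT} has $\lambda$ in the numerator instead of $2\lambda$. The factor $2$ is needed for \eqref{el} to hold, and it agrees with the formula used on the sphere in \cite{CLT}.}

\subsection{Stability problem for the Sobolev inequality}
The dual of \eqref{hls} is the Sobolev inequality $\|g\|_{\dot H^s}^2\ge\mathcal S_{s,n}\|g\|_{L^q}^2$. The stability of its optimizers is due to Bianchi and Egnell \cite{BE} for $s=1$ and to Chen, Frank and Weth \cite{CFW} in general. For critical points, the qualitative theory goes back to Struwe \cite{Str} and G\'erard \cite{Ge}. Ciraolo, Figalli and Maggi \cite{CFM} obtained a linear estimate near one bubble for $s=1$. De Nitti and K\"onig \cite{NK} proved it for all $s$ and nonnegative functions, using G\'erard's profile decomposition. Several bubbles are treated in \cite{FG,DSW,Ar,CKW}. All these estimates are in a Hilbert norm.

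\subsection{Stability problem for the HLS inequality and the main results}
On the HLS side the natural norm is that of $L^p$. Carlen \cite{Ca} proved the stability of the optimizers in this norm by duality. The result for critical points is due to Chen, Lu and Tang \cite[Theorem 1.1 and Remark 2]{CLT}. Our purpose is to give a simpler proof of it.

\begin{theorem}[Chen--Lu--Tang]\label{main}
Let $0<s<n/2$ and $0<\alpha<1<\beta<2$, for instance $\alpha=\frac12$ and $\beta=\frac32$. There is $C=C(n,s,\alpha,\beta)>0$ such that every $f\in L^p(\R^n)$ with
\begin{equation}\label{energy}
\alpha E\le\int_{\R^n}|f|^p\,dx\le\beta E
\end{equation}
satisfies
$$\big\||f|^{p-2}f-(-\Delta)^{-s}f\big\|_{L^q(\R^n)}\ge C\,d(f,\mathcal M_{HLS}).$$
\end{theorem}

\begin{remark}\label{rem}
Let $f_k\notin\mathcal M_{HLS}$ satisfy \eqref{energy} and form a Palais--Smale sequence, that is, $|f_k|^{p-2}f_k-(-\Delta)^{-s}f_k\to0$ in $L^q(\R^n)$. We shall show that
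\begin{equation}\label{ps}
\liminf_{k\to\infty}\frac{\big\||f_k|^{p-2}f_k-(-\Delta)^{-s}f_k\big\|_{L^q(\R^n)}}{d(f_k,\mathcal M_{HLS})}\ge\frac{n-2s}{n+2s}\cdot\frac{4s}{n+2s+2}\,\mathcal S_{s,n}^{-1}.
\end{equation}
This is more than twice the bound in \cite[Remark 1]{CLT}.
\end{remark}

For completeness we also deduce the Sobolev counterpart \cite[Theorem 1.2]{CLT}, by the duality argument of that paper. Put $\mathcal M_s=(-\Delta)^{-s}\mathcal M_{HLS}$.

\begin{theorem}[Chen--Lu--Tang]\label{sob}
For $s,\alpha,\beta$ as above, there is $G=G(n,s,\alpha,\beta)>0$ such that every $g\in\dot H^s(\R^n)$ with $\alpha E\le\|g\|_{\dot H^s}^2\le\beta E$ satisfies
$$\big\|(-\Delta)^sg-|g|^{q-2}g\big\|_{\dot H^{-s}}\ge G\inf_{h\in\mathcal M_s}\|g-h\|_{\dot H^s}.$$
\end{theorem}

We now describe the proof of Theorem \ref{main}. As in \cite{BE,NK,CLT}, it has a compactness part and a local part. We pass to the sphere and move the center of mass of the energy to the origin. This normalization is due to Hersch \cite{He}. It is familiar from curvature problems \cite{CY} and from the proof of \eqref{hls} by Frank and Lieb \cite{FL}. Here it is the only choice of scale and center that is ever made, and it serves both parts.

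In \cite{CLT}, compactness is derived from an $L^p$ profile decomposition and estimates of the interactions between profiles. We replace all this by Lemma \ref{cut}, which comes from testing the equation on an arbitrary set. Three choices of the set exclude vanishing, loss of energy and change of sign. The test on $\{f>0\}$ is the energy doubling argument of \cite{CLT}, and the underlying quantization of energy is that of Lions \cite{Lions}. The lemma has the form of a Cheeger inequality, and we integrate it over level sets as in \cite{Ch}. We use no concentration-compactness theorem, refined inequality or Brezis--Lieb lemma.

For the local part, \cite{CLT} chooses a nearest bubble in $H^{-s}$, compares it with a nearest bubble in $L^p$, and expands the sublinear power $|f|^{p-2}f$. We take this power as the unknown, as \cite{CLT} does when passing to the Sobolev equation. The equation is then differentiable in $L^q$, and its derivative is a compact perturbation of the identity. The kernel of the derivative is removed by the normalization already made, so no nearest bubble is needed. The spectral gap which appears is the one in \cite{CFW,NK}.

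Apart from textbook facts, we rely only on \eqref{hls}, its conformal invariance and the Funk--Hecke formula. Section 2 contains the compactness argument. Section 3 contains the local estimate and the proofs of the theorems. The classification \cite{CLO,Li}, which is also used in \cite{CLT}, enters only through Lemma \ref{class}. The Appendix proves that lemma directly, and may be skipped by a reader who accepts the classification.

\section{Struwe type compactness without profile decomposition}
In this section we prove that normalized Palais--Smale sequences on the sphere have subsequences converging to $1$ or $-1$. Integrals, the norms $\|\cdot\|_r$ and the pairing $\langle\cdot,\cdot\rangle$ refer to the uniform probability measure $\sigma$ on $\Sn\subset\R^{n+1}$. Let
$$Pu(\xi)=\int K(\xi,\eta)u(\eta)\,d\sigma(\eta),\qquad K(\xi,\eta)=c\,|\xi-\eta|^{2s-n},$$
where $c>0$ is chosen so that $P1=1$. The operator $P$ is compact from $L^r$ to $L^r$ for $1<r<\infty$. Indeed, by Schur's test it is the norm limit, as $M\to\infty$, of the operators with continuous kernels $\min\{K,M\}$.

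We recall the standard conformal formulas \cite[Chapter 4]{LL}. Let $\Sigma:\R^n\to\Sn$ be the inverse stereographic projection, let $U=U_H(0,1)$, and write $f=U\cdot(u\circ\Sigma)$. Then
$$\int_{\R^n}|f|^p\,dx=E\|u\|_p^p,\qquad(-\Delta)^{-s}f=U^{p-1}\cdot(Pu)\circ\Sigma,$$
and \eqref{hls} becomes
\begin{equation}\label{hlsS}
\|Pu\|_q\le\|u\|_p.
\end{equation}
For a M\"obius transformation $\Phi$ of $\Sn$ with Jacobian $J_\Phi>0$, put $u_\Phi=J_\Phi^{1/p}\,u\circ\Phi$. Then $P(u_\Phi)=J_\Phi^{1/q}(Pu)\circ\Phi$, and $\mathcal M_{HLS}$ corresponds to the set $\mathcal M$ of all $\pm J_\Phi^{1/p}$. Hence $\|u\|_p$ and
$$\delta(u):=\big\||u|^{p-2}u-Pu\big\|_q,\qquad d(u):=\inf_{h\in\mathcal M}\|u-h\|_p$$
are unchanged when $u$ is replaced by $\pm u_\Phi$. Moreover,
\begin{equation}\label{transfer}
\big\||f|^{p-2}f-(-\Delta)^{-s}f\big\|_{L^q(\R^n)}=E^{1/q}\delta(u),\qquad d(f,\mathcal M_{HLS})=E^{1/p}d(u).
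\end{equation}

We call $u$ \emph{balanced} if $\int\xi\,|u(\xi)|^p\,d\sigma=0$.

\begin{lemma}[Hersch]\label{hersch}
If $0\ne u\in L^p(\Sn)$, then $u_\Phi$ is balanced for some $\Phi$.
\end{lemma}

\begin{proof}
For $a\in\R^{n+1}\setminus\Sn$, the map
\begin{equation}\label{tau}
\tau_a(\xi)=a+(|a|^2-1)\frac{\xi-a}{|\xi-a|^2}
\end{equation}
is a M\"obius involution of $\Sn$. It exchanges the two points where a line through $a$ meets the sphere. For $|a|=1$ the formula gives $\tau_a=a$ almost everywhere. By dominated convergence, $a\mapsto\|u\|_p^{-p}\int\tau_a|u|^p\,d\sigma$ is continuous on the closed unit ball. It is the identity on the boundary, so by Brouwer's theorem it vanishes at an interior point $a$. There $\int\xi|u_{\tau_a}|^p\,d\sigma=\int\tau_a|u|^p\,d\sigma=0$.
\end{proof}

The next lemma is the key step. It says that an almost solution with less than the energy of two bubbles cannot be cut into two substantial pieces which hardly interact. Write $m_u(A)=\int_A|u|^p\,d\sigma$.

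\begin{lemma}\label{cut}
Let $\|u\|_p^p\le\beta<2$ and $\kappa=\frac12\big(1-(\beta/2)^{2s/n}\big)>0$. For every measurable $A\subset\Sn$,
\begin{equation}\label{cutineq}
\kappa\,m_u(A)\,m_u(A^c)\le\langle u\chi_A,P(u\chi_{A^c})\rangle+\delta(u).
\end{equation}
\end{lemma}

\begin{proof}
The claim is symmetric in $A$ and $A^c$, so we may assume $m:=m_u(A)\le\beta/2<1$. By H\"older's inequality and \eqref{hlsS},
$$m=\langle u\chi_A,|u|^{p-2}u\rangle\le\langle u\chi_A,Pu\rangle+\delta(u)\le m^{2/p}+\langle u\chi_A,P(u\chi_{A^c})\rangle+\delta(u).$$
Since $2/p=1+2s/n$, we have $m-m^{2/p}\ge2\kappa m\ge\kappa\,m\,m_u(A^c)$.
\end{proof}

To identify the limit we use the classification in the following form.

\begin{lemma}\label{class}
If $0\ne u\in L^p(\Sn)$ is nonnegative and balanced, and $\delta(u)=0$, then $u=1$.
\end{lemma}

\begin{proof}
Since $u^{p-1}=Pu>0$, the result of \cite{CLO,Li} gives $u^p=J_\Phi$ for some $\Phi$. Every $J_\Phi$ is a multiple of $(1-b\cdot\xi)^{-n}$ with $|b|<1$. If $b\neq0$, then $\int(b\cdot\xi)J_\Phi\,d\sigma>0$. So $b=0$ and $u=1$. See the Appendix for a proof without \cite{CLO,Li}.
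\end{proof}

\begin{lemma}\label{compact}
Let $u_k$ be balanced, with $0<\alpha\le\|u_k\|_p^p\le\beta<2$ and $\delta(u_k)\to0$. Then a subsequence of $v_k:=|u_k|^{p-2}u_k$ converges in $L^q$ to $1$ or to $-1$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $u_k\rightharpoonup u$ in $L^p$. Since $P$ is compact on $L^p$ and $\|v_k-Pu_k\|_q\to0$, we have $v_k\to v:=Pu\in L^q$ in the norm of $L^p$. Along a further subsequence the convergence holds almost everywhere. Then $u_k=|v_k|^{q-2}v_k\to|v|^{q-2}v$ almost everywhere, and also in $L^1$, because $u_k$ is bounded in $L^p$. Therefore
$$u=|v|^{q-2}v,\qquad\delta(u)=0,\qquad\|u_k-u\|_1\to0.$$
We now apply Lemma \ref{cut} three times.

\medskip
\noindent\textbf{Step 1: $u\neq0$.}
Apply \eqref{cutineq} to $u_k$ and $A=\{\xi_j>t\}$, and integrate over $-1<t<1$. A pair $(\xi,\eta)$ lies in $A\times A^c$ for a set of $t$ of length $(\xi_j-\eta_j)_+$. Symmetrize in $\xi,\eta$ and sum over $j$. With $D(\xi,\eta)=\sum_{j=1}^{n+1}|\xi_j-\eta_j|$, we obtain
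$$\kappa\iint D\,|u_k(\xi)|^p|u_k(\eta)|^p\le\iint DK\,|u_k(\xi)||u_k(\eta)|+4(n+1)\delta(u_k).$$
Since $D\ge\frac12|\xi-\eta|^2=1-\xi\cdot\eta$ and $u_k$ is balanced, the left side is at least $\kappa\alpha^2$. For each $\varepsilon>0$ we have $DK\le\varepsilon K+C_\varepsilon$, because $K$ is bounded on $\{D\ge\varepsilon\}$. Using \eqref{hlsS} and letting $k\to\infty$, we find
$$\kappa\alpha^2\le\varepsilon\beta^{2/p}+C_\varepsilon\|u\|_1^2.$$
For small $\varepsilon$ this shows that $u\ne0$.

\medskip
\noindent\textbf{Step 2: $v_k\to v$ in $L^q$.}
Take $A_k=\{|v_k-v|\le1\}$. By dominated convergence, $v_k\chi_{A_k}\to v$ in $L^q$ and $u_k\chi_{A_k}\to u$ in $L^p$. It follows that $P(u_k\chi_{A_k})$ converges strongly in $L^q$, while $u_k\chi_{A_k^c}\rightharpoonup0$ in $L^p$. Thus their pairing tends to zero, and \eqref{cutineq} gives $m_{u_k}(A_k)\,m_{u_k}(A_k^c)\to0$. The first factor tends to $\|u\|_p^p>0$. Hence
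$$\|v_k\chi_{A_k^c}\|_q^q=m_{u_k}(A_k^c)\to0,$$
which proves the claim. In particular $|u_k|^p=|v_k|^q\to|u|^p$ in $L^1$, so $u$ is balanced and $\|u\|_p^p\le\beta$.

\medskip
\noindent\textbf{Step 3: $u=\pm1$.}
Apply \eqref{cutineq} to $u$ and $A=\{u>0\}$. The right side is nonpositive, so $u\ge0$ or $u\le0$ almost everywhere. Lemma \ref{class}, applied to $u$ or $-u$, gives $v=u=\pm1$.
\end{proof}

\section{Proof of the main theorems}
We begin with the local estimate. By the Funk--Hecke formula (see \cite{FL}), $P$ acts on the spherical harmonics of degree $l$ as multiplication by
\begin{equation}\label{fh}
\mu_l=\prod_{j=0}^{l-1}\frac{n-2s+2j}{n+2s+2j}.
\end{equation}
These numbers decrease, with $\mu_0=1$ and $\mu_1=\frac1{q-1}$. Put $\gamma=1-\frac{\mu_2}{\mu_1}=\frac{4s}{n+2s+2}$.

\begin{lemma}\label{local}
Let $u\in L^p(\Sn)$ be balanced, and write $|u|^{p-2}u=1+w$. Then
$$\|u-1\|_p\le\Big(\frac{q-1}{\gamma}+o(1)\Big)\delta(u)\qquad\text{as }\|w\|_q\to0.$$
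\end{lemma}

\begin{proof}
Let $r>1$, and let $\phi(t)$ be $|1+t|^{r-1}(1+t)$ or $|1+t|^r$. For each $\varepsilon>0$ we have $|\phi(t)-1-rt|\le\varepsilon|t|+C_\varepsilon|t|^r$ on $\R$. Apply this to $u=|1+w|^{q-2}(1+w)$ and to $|u|^p=|1+w|^q$. Since $(q-1)p=q>2$, we get
\begin{equation}\label{taylor}
\|u-1-(q-1)w\|_p=o(\|w\|_q),\qquad\big\||u|^p-1-qw\big\|_1=o(\|w\|_q).
\end{equation}
Let $\Pi w(\xi)=(n+1)\int(\xi\cdot\eta)w(\eta)\,d\sigma(\eta)$ be the projection onto the harmonics of degree one. It is bounded from $L^1$ to $L^q$. It annihilates $1$ and, since $u$ is balanced, also $|u|^p$. Hence $\|\Pi w\|_q=o(\|w\|_q)$. Set $T=I-(q-1)P+\Pi$, so that
$$Tw=\big(|u|^{p-2}u-Pu\big)+P\big(u-1-(q-1)w\big)+\Pi w.$$
By \eqref{hlsS} and \eqref{taylor},
\begin{equation}\label{Tw}
\|Tw\|_q\le\delta(u)+o(\|w\|_q).
\end{equation}

By \eqref{fh}, the eigenvalue of $T$ is $-\frac{4s}{n-2s}$ in degree zero, $1$ in degree one, and $1-\mu_l/\mu_1$ in degree $l\ge2$. All of these have modulus at least $\gamma$, so
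\begin{equation}\label{gap}
\gamma\|h\|_2\le\|Th\|_2\le\|Th\|_q\qquad\text{for all }h\in L^q.
\end{equation}
Thus $T$ is injective on $L^q$. As $T-I$ is compact on $L^q$, the Fredholm alternative shows that $T$ has a bounded inverse there. For small $\|w\|_q$, \eqref{Tw} therefore gives $\|w\|_q\le C\delta(u)$, and every $o(\|w\|_q)$ above is $o(1)\delta(u)$. Finally, by \eqref{taylor}, \eqref{gap} and \eqref{Tw},
\[
\|u-1\|_p\le(q-1)\|w\|_2+o(1)\delta(u)\le\Big(\frac{q-1}\gamma+o(1)\Big)\delta(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Remark \ref{rem}]
Suppose that $\alpha\le\|u_k\|_p^p\le\beta$, $d(u_k)>0$ and $\delta(u_k)\to0$. We claim that
\begin{equation}\label{psS}
\liminf_{k\to\infty}\frac{\delta(u_k)}{d(u_k)}\ge\frac\gamma{q-1}.
\end{equation}
Pass to a subsequence along which the quotient tends to its lower limit. By Lemma \ref{hersch} we may assume that each $u_k$ is balanced. By Lemma \ref{compact}, after a further extraction and possibly a change of sign, $|u_k|^{p-2}u_k\to1$ in $L^q$. Since $d(u_k)\le\|u_k-1\|_p$, Lemma \ref{local} gives \eqref{psS}. In view of \eqref{transfer} and $E^{1/q-1/p}=\mathcal S_{s,n}^{-1}$, this is \eqref{ps}.

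If Theorem \ref{main} failed, there would be $u_k$ with $\alpha\le\|u_k\|_p^p\le\beta$ and $\delta(u_k)<d(u_k)/k$. Then $0<d(u_k)\le\beta^{1/p}+1$, so $\delta(u_k)\to0$. This contradicts \eqref{psS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sob}]
Following \cite{CLT}, put $f=|g|^{q-2}g$ and
$$r=\|(-\Delta)^sg-f\|_{\dot H^{-s}}=\|g-(-\Delta)^{-s}f\|_{\dot H^s}.$$
The distance from $g$ to $\mathcal M_s$ is at most $3\sqrt E$, so it suffices to consider small $r$. Pairing with $g$ gives $\big|\|g\|_{\dot H^s}^2-\|f\|_{L^p}^p\big|\le r\sqrt{2E}$. Hence $f$ satisfies \eqref{energy} with $\alpha/2$ and $1+\beta/2$ in place of $\alpha$ and $\beta$. By Theorem \ref{main} and the Sobolev inequality,
$$C\,d(f,\mathcal M_{HLS})\le\|g-(-\Delta)^{-s}f\|_{L^q}\le\mathcal S_{s,n}^{-1/2}r.$$
For $h\in\mathcal M_{HLS}$, \eqref{hls} gives $\|g-(-\Delta)^{-s}h\|_{\dot H^s}\le r+\mathcal S_{s,n}^{-1/2}\|f-h\|_{L^p}$. Taking the infimum over $h$ finishes the proof.
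\end{proof}

\section{Appendix}
Here we prove Lemma \ref{class} without quoting the classification. We use the method of moving spheres \cite{Li,JLX}, with the integral comparison argument of \cite{CLO}. The balancing condition prevents the spheres from stopping before the equator. No regularity of the solution is needed.

\begin{proof}[Direct proof of Lemma \ref{class}]
Let $v=u^{p-1}=Pu$. For $|a|>1$, the involution \eqref{tau} exchanges the cap $B_a=\{\xi\in\Sn:a\cdot\xi>1\}$ with the interior of its complement. Its Jacobian is $j_a^n$, where $j_a(\xi)=(|a|^2-1)/|\xi-a|^2$. Put
$$u_a=u_{\tau_a},\qquad v_a=u_a^{p-1}=j_a^{n/q}\,v\circ\tau_a=Pu_a.$$
The map $a\mapsto v_a$ is continuous into $L^q$. For a unit vector $e$, we have $v_{te}\to v\circ R_e$ in $L^q$ as $t\to\infty$, where $R_e$ is the reflection in $e^\perp$. Both facts are clear for continuous functions $v$, and they extend by density because $v\mapsto j_a^{n/q}\,v\circ\tau_a$ is an isometry of $L^q$.

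Since $(u_a-u)_{\tau_a}=-(u_a-u)$, a change of variables in the integral over $B_a^c$ gives
\begin{equation}\label{refl}
(v_a-v)(\xi)=\int_{B_a}K_a(\xi,\eta)(u_a-u)(\eta)\,d\sigma(\eta),
\end{equation}
where $K_a(\xi,\eta)=K(\xi,\eta)-j_a(\eta)^{\frac{n-2s}2}K(\xi,\tau_a\eta)$. Expanding the squares, we find
$$\frac{|\xi-\tau_a\eta|^2}{j_a(\eta)}-|\xi-\eta|^2=\frac{4(a\cdot\xi-1)(a\cdot\eta-1)}{|a|^2-1}.$$
Hence $0<K_a\le K$ on $B_a\times B_a$.

Let $N_a=\{\xi\in B_a:v(\xi)>v_a(\xi)\}$ and $h=(v-v_a)\chi_{N_a}$. On $B_a$ we have $u-u_a=v^{q-1}-v_a^{q-1}\le(q-1)v^{q-2}h$. So \eqref{refl} gives $0\le h\le(q-1)P(v^{q-2}h)$. By \eqref{hlsS} and H\"older's inequality,
$$\|h\|_q\le(q-1)\,m_u(N_a)^{2s/n}\|h\|_q.$$
As $u^p$ is integrable, there is $\theta>0$, independent of $a$, such that
\begin{equation}\label{small}
\sigma(N_a)<\theta\quad\Longrightarrow\quad\sigma(N_a)=0.
\end{equation}

Consider $\Omega=\{a:|a|>1,\ \sigma(N_a)=0\}$. It is relatively closed in $\{|a|>1\}$, by the continuity of $a\mapsto v_a$. It is nonempty by \eqref{small}, since $\sigma(B_a)\to0$ as $|a|\to1$. We show that it is open.

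Let $a\in\Omega$, so that $u_a\ge u$ on $B_a$. Suppose that $u_a=u$ on $B_a$. Then $u_a=u$ on $\Sn$, and so $\int\tau_au^p\,d\sigma=\int\xi u^p\,d\sigma=0$. The midpoint $y(\xi)=\frac12(\xi+\tau_a\xi)$ is the foot of the perpendicular from the origin to the line through $a$ and $\xi$. Thus $a\cdot y=|y|^2$, and
$$\int|y|^2u^p\,d\sigma=a\cdot\int y\,u^p\,d\sigma=0.$$
This is impossible, because $y$ vanishes only at $\pm a/|a|$. Hence $u_a>u$ on a subset of $B_a$ of positive measure, and \eqref{refl} gives $v_a>v$ almost everywhere on $B_a$. Now
$$N_b\subset(B_b\setminus B_a)\cup\big(B_a\cap\{|v_b-v_a|>v_a-v\}\big),$$
and the measure of the right side tends to zero as $b\to a$. By \eqref{small}, $\Omega$ contains a neighborhood of $a$.

The set $\{|a|>1\}\subset\R^{n+1}$ is connected, so it equals $\Omega$. Taking $a=te$ and $t\to\infty$, we get $v\circ R_e\ge v$ on $\{e\cdot\xi>0\}$. Since $R_{-e}=R_e$, this holds almost everywhere on $\Sn$. The two sides have the same integral, so $v\circ R_e=v$. Reflections generate $O(n+1)$, so $v$ and $u$ are positive constants. The equation now reads $u^{p-1}=u$, whence $u=1$.
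\end{proof}

\end{document}
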